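\documentclass[11pt, a4paper]{amsart}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\defn}[1]{{\bf#1}}
\newcommand{\JIrr}{\mathrm{JIrr}}
\newcommand{\MIrr}{\mathrm{MIrr}}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Shellability and lattices with join-extremal intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all intervals of a finite lattice are join-extremal if and only if the lattice is shellable and no lower cover of an element lies above the meet of two others. Here shellability may be replaced by EL-shellability, by the sequential Cohen--Macaulay property, or by a connectivity condition. This characterizes the shellable join-semidistributive lattices, strengthening a theorem of Chen and Segovia, and it shows that shellable semidistrim lattices are trim. We also determine the largest classes closed under sublattices in which the theorems of Chen and Segovia hold. Finally, a lattice with no sublattice $S_7$ is shellable if and only if it is comodernistic, but it need not then be EL-shellable.
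\end{abstract}

\maketitle

\section{Introduction}

\textit{Throughout, lattices and simplicial complexes are finite.}

The \defn{order complex} $\Delta(L)$ of a lattice $L$ has the chains of $L$ as its faces. The lattice is \defn{shellable} if its maximal chains can be listed as $F_1,\dots,F_k$ so that each intersection $F_i\cap F_j$ with $i<j$ is contained in an intersection $F_l\cap F_j$ with $l<j$ that misses exactly one element of $F_j$. Testing shellability of a complex is NP-complete \cite{GPPTW}, so one looks for classes in which it has a simple description.

We use several neighbouring properties. An \defn{EL-labeling} assigns to each cover relation $x\lessdot y$ a label from a totally ordered set. Each interval is required to have exactly one \defn{increasing} maximal chain, meaning that its labels increase strictly from bottom to top, and this chain must be lexicographically first. A lattice with such a labeling is \defn{EL-shellable}. For the weaker notion of CL-shellability, see \cite{BW83,BW96}. The lattice $L$ is \defn{sequentially Cohen--Macaulay} over a field if, for each $i$, the subcomplex of $\Delta(L)$ generated by the $i$-dimensional faces is Cohen--Macaulay over that field \cite{Duval,Stanley}. We call $L$ \defn{sequentially connected} if the following holds for all $x<y$ and all $d\geq 3$: any two maximal chains of $[x,y]$ of length at least $d$ are joined by a sequence of such chains in which consecutive terms share an element other than $x$ and $y$. For every lattice and every field,
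\begin{equation}\label{eq:hierarchy}
\begin{aligned}
\text{EL-shellable}&\Rightarrow\text{CL-shellable}\Rightarrow\text{shellable}\\
&\Rightarrow\text{sequentially Cohen--Macaulay}\Rightarrow\text{sequentially connected}.
\end{aligned}
\end{equation}
The first three implications are standard (\cite{BW96}, \cite[Section III.2]{Stanley}), and the last is Lemma~\ref{lem:connected}.

Write $\ell(L)$ for the length of a longest chain of $L$, and $\JIrr(L)$ and $\MIrr(L)$ for the sets of elements with exactly one lower cover and exactly one upper cover, respectively. One always has $\ell(L)\leq|\JIrr(L)|$. The lattice is \defn{join-extremal} if equality holds, and \defn{extremal} if $\ell(L)=|\JIrr(L)|=|\MIrr(L)|$ \cite{Markowsky}. An element $m$ is \defn{left modular} if $(x\vee m)\wedge y=x\vee(m\wedge y)$ whenever $x\leq y$. A lattice is \defn{left modular} if some maximal chain consists of such elements, and it is then EL-shellable \cite{Liu}. Lattices that are both extremal and left modular are called \defn{trim}. Following Schweig and Woodroofe, $L$ is \defn{comodernistic} if every interval $[x,y]$ with $x<y$ has a coatom that is left modular in $[x,y]$. Comodernistic lattices are CL-shellable \cite[Theorem 1.2]{SW}.

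A lattice is \defn{join-semidistributive} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$, and \defn{semidistributive} if its dual has this property too. For semidistributive lattices, extremality implies left modularity \cite[Theorem 1.4]{TW}, and conversely \cite[Theorem 3.2]{Muhle}. Segovia showed that shellable congruence uniform lattices are extremal \cite{Segovia}. Chen and Segovia then proved that shellable join-semidistributive lattices are join-extremal \cite[Theorem 1]{CS}. They deduced that extremality, left modularity, EL-shellability and shellability coincide for semidistributive lattices \cite[Theorem 2]{CS}, and they showed by an example that the converse of their first theorem fails. In the graded case there is a characterization: Matsushita, Miyashita and Tani proved that a join-semidistributive lattice is Cohen--Macaulay exactly when it is meet-distributive \cite{MMT}. The arguments of \cite{CS} and \cite{MMT} use the canonical labeling of covers by join-irreducibles, which requires join-semidistributivity.

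Our main result is an equivalence valid for all lattices. We say that $L$ has \defn{independent lower covers} if $a\wedge c\nleq b$ whenever $a,b,c$ are three distinct elements covered by one element. Join-semidistributive lattices have this property, since $b\vee a=b\vee c>b$ gives $b\vee(a\wedge c)>b$.

\begin{theorem}\label{thm:main}
For a lattice $L$, the following are equivalent:
\begin{itemize}
\item[$(i)$] Every interval of $L$ is join-extremal.
\item[$(ii)$] $L$ has independent lower covers and is EL-shellable.
\item[$(iii)$] $L$ has independent lower covers and is shellable.
\item[$(iv)$] $L$ has independent lower covers and is sequentially Cohen--Macaulay over some field.
\item[$(v)$] $L$ has independent lower covers and is sequentially connected.
\end{itemize}
In particular, for a join-semidistributive lattice each property in \eqref{eq:hierarchy} is equivalent to $(i)$.
\end{theorem}

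Compared with \cite[Theorem 1]{CS}, both hypotheses are weakened and a converse is obtained. The non-shellable example of \cite{CS} violates $(i)$ because it has a hexagon as an interval. As a first application, \cite[Theorem 2]{CS} extends to the semidistrim lattices of Defant and Williams \cite{DW}, which include all semidistributive lattices and all trim lattices.

\begin{theorem}\label{thm:semidistrim}
For a semidistrim lattice, extremality, left modularity and the properties in \eqref{eq:hierarchy} are all equivalent. In particular, a semidistrim lattice is shellable if and only if it is trim.
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.85,every node/.style={font=\small,inner sep=2pt}]
\begin{scope}
\node (o) at (0,0) {$o$}; \node (t) at (0,3) {$t$};
\node (a) at (-1.2,1.5) {$a$}; \node (b) at (0,1.5) {$b$}; \node (c) at (1.2,1.5) {$c$};
\draw (o)--(a)--(t) (o)--(b)--(t) (o)--(c)--(t);
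\node at (0,-.8) {$M_3$};
\end{scope}
\begin{scope}[xshift=4.5cm]
\node (o) at (0,0) {$o$}; \node (t) at (0,3) {$t$}; \node (p) at (-.6,1) {$p$};
\node (a) at (-1.2,2) {$a$}; \node (b) at (0,2) {$b$}; \node (c) at (1.2,2) {$c$};
\draw (o)--(p)--(a)--(t) (p)--(b)--(t) (o)--(c)--(t);
\node at (0,-.8) {$K_6$};
\end{scope}
\begin{scope}[xshift=9cm]
\node (o) at (0,0) {$o$}; \node (t) at (0,3) {$t$};
\node (p) at (-.6,1) {$p$}; \node (q) at (.6,1) {$q$};
\node (a) at (-1.2,2) {$a$}; \node (b) at (0,2) {$b$}; \node (c) at (1.2,2) {$c$};
\draw (o)--(p)--(a)--(t) (p)--(b)--(t) (q)--(b) (o)--(q)--(c)--(t);
\node at (0,-.8) {$S_7$};
\end{scope}
\end{tikzpicture}
\caption{Three shellable lattices that are not join-extremal.}
\label{fig:three}
\end{figure}

Let $M_3$, $K_6$ and $S_7$ be the lattices in Figure~\ref{fig:three}, and let a star denote the dual. We say that $L$ \defn{omits} a lattice if it has no sublattice isomorphic to it.

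\begin{theorem}\label{thm:sublattices}
Let $L$ be a lattice.
\begin{itemize}
\item[$(a)$] If $L$ omits $M_3$, $K_6$ and $S_7$, then each property in \eqref{eq:hierarchy} is equivalent to all intervals of $L$ being join-extremal.
\item[$(b)$] If $L$ omits $S_7$ and $S_7^*$, then each property in \eqref{eq:hierarchy} is equivalent to left modularity.
\item[$(c)$] If $L$ omits $M_3$, $K_6$, $K_6^*$, $S_7$ and $S_7^*$, then each property in \eqref{eq:hierarchy} is equivalent both to left modularity and to extremality.
\end{itemize}
The classes in $(a)$ and $(c)$ are the largest classes closed under sublattices in which shellability implies, respectively, join-extremality and extremality.
\end{theorem}

For comparison, semidistributivity is characterized by six omitted sublattices, five of which are those in $(c)$ \cite{DPR}.

All these results come from a statement about $S_7$ alone. Call a sublattice of $L$ isomorphic to $S_7$ \defn{tight} if its elements $a,b,c$ are covered by $t$ in $L$. A lattice with independent lower covers has no tight $S_7$.

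\begin{theorem}\label{thm:S7}
A lattice with no tight $S_7$ is comodernistic if and only if it is sequentially connected. Hence it is then also equivalent to ask that it be CL-shellable, shellable, or sequentially Cohen--Macaulay.
\end{theorem}

Shellability of these lattices can therefore be tested in time polynomial in $|L|$. Subgroup lattices behave in the same way, by results of Shareshian \cite{Shareshian} and of Schweig and Woodroofe \cite{SW}. Some hypothesis is needed, as the face lattice of a square is shellable but not comodernistic. Moreover, EL-shellability cannot be added to Theorem~\ref{thm:S7}.

\begin{theorem}\label{thm:example}
There is a comodernistic lattice with $44$ elements that omits $S_7$ and is not EL-shellable.
\end{theorem}

Schweig and Woodroofe asked whether all comodernistic lattices are EL-shellable \cite{SW}. An affirmative answer is stated in \cite[Theorem 1.2]{Li}. Theorem~\ref{thm:example} contradicts that statement, which we do not use.

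Section~\ref{sec:coatoms} collects facts on long chains and left-modular coatoms. The central argument is in Section~\ref{sec:relation}, and Section~\ref{sec:intervals} treats lattices with join-extremal intervals. Theorems~\ref{thm:main}--\ref{thm:S7} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{Long chains and left-modular coatoms}
\label{sec:coatoms}

We write $\zero$ and $\one$ for the minimum and maximum of $L$, and we set $\ell(x,y)=\ell([x,y])$ and $h(y)=\ell(\zero,y)$. A coatom $m$ of $[x,y]$ is \defn{long} if $\ell(x,m)=\ell(x,y)-1$.

\begin{lemma}\label{lem:connected}
If $L$ is sequentially Cohen--Macaulay over some field, then it is sequentially connected.
\end{lemma}

\begin{proof}
Let $F$ and $G$ be maximal chains of $[x,y]$ of length at least $d\geq3$. Let $\sigma$ be the union of a maximal chain of $[\zero,x]$ and a maximal chain of $[y,\one]$. The subcomplex $\Gamma$ of $\Delta(L)$ generated by the chains with $|\sigma|+d-1$ elements is Cohen--Macaulay. The facets of the link of $\sigma$ in $\Gamma$ are the chains with $d-1$ elements in the open interval $(x,y)$. This link has dimension $d-2\geq1$, so it is connected by Reisner's criterion. Join a facet contained in $F$ to a facet contained in $G$ by a sequence of facets in which consecutive terms intersect. Extending these facets to maximal chains of $[x,y]$ gives the required sequence.
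\end{proof}

The proof uses only the connectivity of links, so the sequential $(S_2)$ condition of \cite{HTYZ} suffices.

We use two known criteria. An element $x$ is left modular if and only if there is no pair $y<z$ with $x\wedge y=x\wedge z$ and $x\vee y=x\vee z$ \cite[Proposition 1.5]{LS}. It is enough to test covers $y\lessdot z$. A coatom $m$ is left modular if and only if $m\wedge y\lessdot y$ for all $y\nleq m$ \cite[Lemma 2.12]{SW}. The next lemma is essentially contained in \cite[Sections 2 and 3]{SW}.

\begin{lemma}\label{lem:restrict}
Let $m$ be a left-modular coatom of $L$.
\begin{itemize}
\item[$(a)$] If $y<z$ and $y\nleq m$, then $m\wedge y<m\wedge z$.
\item[$(b)$] If $x\leq m$, $x\leq y$ and $y\nleq m$, then $m\wedge y$ is a left-modular and long coatom of $[x,y]$.
\end{itemize}
\end{lemma}

\begin{proof}
In $(a)$, equality would give $m\wedge z<y<z$, contradicting $m\wedge z\lessdot z$. In $(b)$, we have $m\wedge y\lessdot y$, and every $w\in[x,y]$ with $w\nleq m\wedge y$ satisfies $(m\wedge y)\wedge w=m\wedge w\lessdot w$. So $m\wedge y$ is left modular in $[x,y]$. Now apply $w\mapsto m\wedge w$ to a longest chain of $[x,y]$. This map fixes the elements below $m$ and is strictly increasing on the others, so at most one element is lost. Hence $\ell(x,m\wedge y)\geq\ell(x,y)-1$.
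\end{proof}

\begin{lemma}\label{lem:split}
Let $m$ be a long coatom of a join-extremal lattice $L$. Then $[\zero,m]$ is join-extremal, $m$ is left modular, and $L=[\zero,m]\sqcup[j,\one]$ for some $j\in\JIrr(L)$.
\end{lemma}

\begin{proof}
The join-irreducibles of $[\zero,m]$ are those of $L$ that lie below $m$. There are at least $h(m)=|\JIrr(L)|-1$ of them, and they are not all of $\JIrr(L)$ since $m\neq\one$. Thus $[\zero,m]$ is join-extremal and exactly one join-irreducible $j$ is not below $m$. Every element is the join of the join-irreducibles below it, so $y\nleq m$ if and only if $y\geq j$. In that case $j$ is the only join-irreducible below $y$ and not below $m\wedge y$, which forces $m\wedge y\lessdot y$.
\end{proof}

To recognize $S_7$ we use the following observation. Given $a,b,c\in L$, put $p=a\wedge b$, $q=b\wedge c$ and $o=a\wedge c$. Suppose that
\begin{equation}\label{eq:S7}
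o<p,\qquad o<q,\qquad p\vee q=b,\qquad a\vee q=p\vee c\neq b .
\end{equation}
Then, with $t=a\vee q$, we get $p\wedge q=p\wedge c=a\wedge q=o$ and $a\vee b=b\vee c=a\vee c=t$. Also $p\neq a$ and $q\neq c$, since $t\neq b$. It follows that $o,p,q,a,b,c,t$ are distinct and form a sublattice $S_7$ as in Figure~\ref{fig:three}.

\begin{lemma}\label{lem:lift}
Suppose that $L$ omits $S_7^*$. Let $\zero=x_0\lessdot\dots\lessdot x_n=\one$ be a chain in which each $x_{i-1}$ is left modular in $[\zero,x_i]$. Then every $x_i$ is left modular in $L$.
\end{lemma}

\begin{proof}
By induction on $n$, it suffices to prove that if $m$ is a left-modular coatom of $L$ and $x$ is left modular in $[\zero,m]$, then $x$ is left modular in $L$. Suppose instead that $y<z$ satisfy $x\wedge y=x\wedge z$ and $x\vee y=x\vee z=:w$. Then $z\nleq m$ by the hypothesis on $x$, and $y\nleq m$ because $z\leq x\vee y$. Put
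\[
y_0=m\wedge y,\qquad z_0=m\wedge z,\qquad u=x\vee y_0,\qquad r=u\vee z_0 .
\]
We have $y_0\lessdot y$, $z_0\lessdot z$, $y_0<z_0$ and $u\leq r\leq m$. Since $x\wedge z_0\leq x\wedge y\leq y_0$, the left modularity of $x$ in $[\zero,m]$ gives
\[
z\wedge u=(y_0\vee x)\wedge z_0=y_0\vee(x\wedge z_0)=y_0 .
\]
Furthermore $y\vee z_0=z$, $y\vee u=w$, $z\wedge r=z_0$ and $y\wedge r=y_0$. We have $u\neq y_0$, as otherwise $w=y$. Hence $u\nleq z$, and so $w>z$. Finally $w>r$, because $w\geq z_0\vee u$ and $w\nleq m$. Thus $(a,b,c)=(y,z_0,u)$ satisfies the dual of \eqref{eq:S7}, a contradiction.
\end{proof}

\section{A transitive relation on coatoms}
\label{sec:relation}

\begin{proposition}\label{prop:key}
Let $L$ be a sequentially connected lattice with no tight $S_7$. Then every long coatom of $L$ is left modular.
\end{proposition}

\begin{proof}
Both hypotheses pass to intervals. By induction on $|L|$, we may therefore assume the conclusion for all proper intervals of $L$. For distinct coatoms $a$ and $b$, write
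\[
a\rightarrow b\qquad\text{if}\qquad h(a\wedge b)=h(b)-1 .
\]
In this case $a\wedge b$ is a long coatom of $[\zero,b]$, so it is left modular in $[\zero,b]$.

\smallskip
\emph{Step 1: if $a\rightarrow b\rightarrow c$ and $a\neq c$, then $a\rightarrow c$.}
Put $p=a\wedge b$ and $q=b\wedge c$, so that $p\lessdot b$ and $q\lessdot c$. If $q\leq a$, then $a\wedge c=q$ and we are done. Assume that $q\nleq a$, and put $o=p\wedge q=a\wedge b\wedge c$. Lemma~\ref{lem:restrict}$(b)$, applied to the coatom $p$ of $[\zero,b]$, gives
\[
h(o)=h(q)-1=h(c)-2 .
\]
Since $o\leq a\wedge c<c$, either $h(a\wedge c)=h(c)-1$, as wanted, or $a\wedge c=o$.

Suppose that $a\wedge c=o$. We have $o<q<b$, so $p\lessdot b$ gives $o<p$. Since $q\nleq p$, we have $p\vee q=b$. Since $p\wedge c=o<p$, we have $p\nleq c$. Hence $p\vee c=\one=a\vee q$. So \eqref{eq:S7} holds and $L$ has a tight $S_7$, a contradiction.

\smallskip
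\emph{Step 2: if $m$ is a long coatom, then $m\rightarrow b$ for every coatom $b\neq m$.}
Let $A$ consist of $m$ and the coatoms $b$ with $m\rightarrow b$. Suppose that some coatom lies outside $A$, and choose such a coatom $b$ with $d=h(b)$ as large as possible. Then $d\geq2$, since $h(b)=1$ would give $m\wedge b=\zero$ and $m\rightarrow b$.

Each of $m$ and $b$ lies on a maximal chain of length at least $d+1\geq3$. By sequential connectivity, there are two maximal chains of length at least $d+1$ that share an element $z\notin\{\zero,\one\}$, one passing through a coatom $a\in A$ and the other through a coatom $c\notin A$. Then $z\leq a\wedge c$ and
\[
h(z)+\ell(z,a)\geq d,\qquad h(z)+\ell(z,c)\geq d .
\]
In particular $h(c)=d$, by the choice of $d$.

Choose a long coatom $e$ of $[z,\one]$, taking $e=a$ if $a$ is long in $[z,\one]$. If $e\neq a$, then $h(e)\geq h(z)+\ell(z,e)>h(z)+\ell(z,a)\geq d$. So $e\in A$ in either case, and $e\neq c$. As $z\neq\zero$, the coatom $e$ is left modular in $[z,\one]$ by induction. Lemma~\ref{lem:restrict}$(b)$ now gives
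\[
h(e\wedge c)\geq h(z)+\ell(z,e\wedge c)=h(z)+\ell(z,c)-1\geq h(c)-1 .
\]
Thus $e\rightarrow c$. Either $e=m$ or $m\rightarrow e$, so Step 1 gives $m\rightarrow c$. This contradicts $c\notin A$.

\smallskip
\emph{Step 3: a long coatom $m$ is left modular.}
Let $y\nleq m$. If $y=\one$, then $m\wedge y\lessdot y$. Otherwise $y\leq b$ for a coatom $b\neq m$. By Step 2, $m\wedge b$ is a left-modular coatom of $[\zero,b]$, and hence $m\wedge y=(m\wedge b)\wedge y\lessdot y$.
\end{proof}

\section{Lattices with join-extremal intervals}
\label{sec:intervals}

\begin{lemma}\label{lem:count}
A comodernistic lattice with independent lower covers is join-extremal.
\end{lemma}

\begin{proof}
We use induction on $|L|$, the case $|L|=1$ being trivial. Let $m$ be a left-modular coatom, and let $U=L\setminus[\zero,m]$. We show by induction on $h(y)$ that each $y\in U$ lies above exactly one minimal element of $U$. This is the argument of Newman's diamond lemma.

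The claim is clear if $y$ is minimal in $U$. Otherwise, each minimal element of $U$ below $y$ lies below a lower cover of $y$ that belongs to $U$. Let $u\neq u'$ be two such lower covers. Then $u$, $u'$ and $m\wedge y$ are three distinct lower covers of $y$. Hence $u\wedge u'\nleq m\wedge y$, that is, $u\wedge u'\in U$. The unique minimal elements of $U$ below $u$ and below $u'$ therefore coincide, and the claim follows.

Taking $y=\one$ shows that $U$ has a single minimal element. A join-irreducible $j\in U$ has $m\wedge j$ as its only lower cover, so it is minimal in $U$. Since $[\zero,m]$ is join-extremal by induction, we get $|\JIrr(L)|\leq h(m)+1\leq\ell(L)$.
\end{proof}

\begin{lemma}\label{lem:independent}
If every interval of $L$ is join-extremal, then $L$ has independent lower covers.
\end{lemma}

\begin{proof}
Let $a,b,c$ be distinct lower covers of $t$ with $a\wedge c\leq b$. Passing to $[a\wedge c,t]$, we may assume that $a,b,c$ are coatoms and $a\wedge c=\zero$. Take a long coatom $m$ and write $L=[\zero,m]\sqcup[j,\one]$ as in Lemma~\ref{lem:split}. Every coatom other than $m$ lies above $j$. Since $a\wedge c=\zero$, one of $a$ and $c$ is $m$, say $a=m$. Then $\zero=m\wedge c\lessdot c$, so $c=j$. But $b\geq j$, a contradiction.
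\end{proof}

\begin{lemma}\label{lem:EL}
If every interval of $L$ is join-extremal, then $L$ is EL-shellable.
\end{lemma}

\begin{proof}
By induction on $|L|$, we construct a labeling by $\{1,\dots,\ell(L)\}$ with the following property for all $x<y$:
\begin{itemize}
\item[$(\ast)$] The interval $[x,y]$ has a unique increasing maximal chain, and its first label is smaller than the label of every other cover $x\lessdot x'$ with $x'\leq y$.
\end{itemize}
Such a labeling is an EL-labeling. Indeed, if another maximal chain first leaves the increasing one at $w$, then $(\ast)$ for $[w,y]$ shows that it is lexicographically later.

Let $n=\ell(L)\geq1$, and write $L=[\zero,m]\sqcup[j,\one]$ as in Lemma~\ref{lem:split}. Both parts have length less than $n$. Label them by induction, and give the label $n$ to each cover that goes from the first part to the second. These are exactly the covers $m\wedge w\lessdot w$ with $w\geq j$.

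It remains to check $(\ast)$ when $x\leq m$ and $y\geq j$. A maximal chain of $[x,y]$ uses the label $n$ exactly once, and an increasing chain must use it last. So the only increasing maximal chain is that of $[x,m\wedge y]$ followed by $m\wedge y\lessdot y$. If $x=m\wedge y$, there is nothing more to check. Otherwise the first label is less than $n$. Any other cover $x\lessdot x'\leq y$ either lies in $[x,m\wedge y]$, where $(\ast)$ holds by induction, or has label $n$.
\end{proof}

\begin{remark}
Such a lattice need not be left modular, even if it is join-semidistributive. The convex subsets of the chain $1<2<3<4$ form a meet-distributive lattice with no left-modular atom. The pair $\{3\}\subset\{2,3\}$ rules out $\{1\}$, the pair $\{4\}\subset\{3,4\}$ rules out $\{2\}$, and the other two atoms are symmetric.
\end{remark}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:S7}]
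If $L$ is sequentially connected, Proposition~\ref{prop:key} applies to each of its intervals, so $L$ is comodernistic. A comodernistic lattice is CL-shellable by \cite[Theorem 1.2]{SW}, and \eqref{eq:hierarchy} closes the cycle of implications.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:independent} and~\ref{lem:EL} give $(i)\Rightarrow(ii)$, and \eqref{eq:hierarchy} gives $(ii)\Rightarrow(iii)\Rightarrow(iv)\Rightarrow(v)$. Assume $(v)$. Then $L$ has no tight $S_7$, so it is comodernistic by Theorem~\ref{thm:S7}. Every interval of $L$ is then comodernistic and has independent lower covers, so it is join-extremal by Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semidistrim}]
We need two properties of a semidistrim lattice $L$.
\begin{itemize}
\item There is a bijection $\kappa\colon\JIrr(L)\to\MIrr(L)$ with $j\nleq\kappa(j)$ for all $j$, such that for each cover $y\lessdot z$ some $j$ satisfies $j\leq z$ and $y\leq\kappa(j)$ \cite[Sections 3 and 5]{DW}.
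\item $L$ is crosscut-simplicial in the sense of \cite{McConville}: in each interval $[x,y]$, no proper subset of the atoms has join $y$ \cite[Theorem 8.1]{DW}.
\end{itemize}
If $a,b,c$ are distinct upper covers of $x$ with $b\leq a\vee c$, then $[x,a\vee c]$ violates the second property. So $L^*$ has independent lower covers. If $L$ is sequentially connected, then so is $L^*$, and Theorem~\ref{thm:main} gives $\ell(L)=|\MIrr(L)|$. Because $\kappa$ is a bijection, $L$ is extremal.

Now let $L$ be extremal. We show that it is left modular, by an argument that amounts to one direction of \cite[Theorem 3.4]{TW}. Fix a longest chain $x_0\lessdot\dots\lessdot x_n$. For $1\leq i\leq n$, let $j_i$ be the unique join-irreducible below $x_i$ and not below $x_{i-1}$, and let $m_i$ be the unique meet-irreducible above $x_{i-1}$ and not above $x_i$. Since $j_i\leq m_k$ for $i<k$, induction on $i$ gives $\kappa(j_i)=m_i$. Given $y\lessdot z$, choose $k$ with $j_k\leq z$ and $y\leq m_k$. Then $j_k\nleq y$ and $z\nleq m_k$. If $k\leq i$, then $j_k\leq x_i\wedge z$, so $x_i\wedge y\neq x_i\wedge z$. If $k>i$, then $x_i\vee y\leq m_k$, so $x_i\vee y\neq x_i\vee z$. Hence each $x_i$ is left modular.

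Left modular lattices are EL-shellable \cite{Liu}, and \eqref{eq:hierarchy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublattices}]
$(a)$ By Theorem~\ref{thm:main}, it suffices to show that $L$ has independent lower covers. Suppose that $a,b,c$ are distinct lower covers of $t$ with $o=a\wedge c\leq b$. Put $p=a\wedge b$ and $q=b\wedge c$. If $p=q=o$, then $\{o,a,b,c,t\}$ is a sublattice $M_3$. If $p>o$, then $p\wedge c=o$ and $p\vee c=t$. Likewise, if $q>o$, then $a\wedge q=o$ and $a\vee q=t$. So if exactly one of $p$ and $q$ exceeds $o$, we obtain a sublattice $K_6$. If both do, then $(a,p\vee q,c)$ satisfies \eqref{eq:S7}, and we obtain a sublattice $S_7$.

$(b)$ Let $L$ be sequentially connected, with longest chain $x_0\lessdot\dots\lessdot x_n$. Each $x_{i-1}$ is a long coatom of $[\zero,x_i]$, so it is left modular there by Proposition~\ref{prop:key}. By Lemma~\ref{lem:lift}, $L$ is left modular. The remaining implications follow from \cite{Liu} and \eqref{eq:hierarchy}.

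$(c)$ If $L$ is sequentially connected, then $(a)$ applied to $L$ and to $L^*$ shows that $L$ is extremal. If $L$ is extremal, repeated use of Lemma~\ref{lem:split} shows that a longest chain satisfies the hypothesis of Lemma~\ref{lem:lift}, so $L$ is left modular. Together with $(b)$, this proves $(c)$.

For the last assertion, delete $o$ and $t$ from $M_3$, $K_6$ and $S_7$. The resulting order complexes are three points, a path together with a point, and a path. Hence these lattices and their duals are shellable. The three lattices have lengths $2,3,3$ and have $3,4,4$ join-irreducibles. So none of them is join-extremal, and none of their duals is extremal. A class closed under sublattices in which shellability implies join-extremality, or extremality, must therefore omit the lattices listed in $(a)$, or in $(c)$.
\end{proof}

\section{A comodernistic lattice with no EL-labeling}
\label{sec:example}

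Posets that are CL-shellable but not EL-shellable were constructed by Li \cite{LiCL}. Our example is in the same spirit: two lower covers of one element impose incompatible conditions on the labels above it.

Let $D=\{0,1,2\}^3$ with the product order, and write its elements as words. Put
\begin{gather*}
X_1=\{000,100,200,002,202\},\qquad X_2=\{000,001,002,200,202\},\\
Z=\{010,210,020,012,220,022,222\}.
\end{gather*}
Let $E$ be the subposet of $D\times2^{\{1,2\}}$ formed by the pairs
\[
(w,\varnothing)\ \ (w\in D),\qquad (w,\{1\})\ \ (w\in X_1),\qquad (w,\{2\})\ \ (w\in X_2),\qquad (w,\{1,2\})\ \ (w\in Z).
\]
The sets $X_1$, $X_2$ and $Z$ are closed under meets, and the meet of a word of $X_i$ with a word of $Z$ lies in $X_i$. So $E$ is a lattice with $27+5+5+7=44$ elements, in which meets are computed componentwise. Reversing the words and exchanging $\{1\}$ with $\{2\}$ is an automorphism of $E$.

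Put $x_i=(000,\{i\})$. Taking first components identifies $[x_1,\one]$ with the subposet $K=X_1\cup Z$ of $D$, whose cover relations are
\[
\begin{array}{llll}
000\lessdot100,\,010,\,002;\quad & 100\lessdot200; & 200\lessdot210,\,202;\quad & 002\lessdot012,\,202;\\
010\lessdot210,\,020,\,012; & 020\lessdot220,\,022;\quad & 210\lessdot220; & 012\lessdot022;\\
202\lessdot222; & 220\lessdot222; & 022\lessdot222. &
\end{array}
\]
Each of these covers changes exactly one letter.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{The lattice $E$ is comodernistic.}
By Lemma~\ref{lem:restrict}$(b)$, once a lattice has a left-modular coatom $m$, we only need to examine the intervals contained in $[\zero,m]$ or in its complement. In $E$, the coatom $m=(222,\varnothing)$ is left modular, because $(w,\varnothing)\lessdot(w,T)$ whenever $(w,T)\in E$ and $T\neq\varnothing$. The interval $[\zero,m]\cong D$ is distributive, and any interval in its complement lies in $[x_1,\one]$ or $[x_2,\one]$. Both are isomorphic to $K$.

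The coatom $220$ of $K$ is left modular, and the complement of $[000,220]$ is the pentagon $[002,222]$. The coatom $210$ of $[000,220]$ is left modular there, and it splits this interval into the pentagon $[000,210]$ and the chain $020\lessdot220$. Pentagons and chains are comodernistic, so $E$ is too.

\smallskip
\emph{The lattice $E$ omits $S_7$.}
Suppose that $S=\{o,p,q,a,b,c,t\}$ is a sublattice as in Figure~\ref{fig:three}.

First assume that no element of $S$ has second component $\{2\}$. Then $S$ lies in the sublattice $[\zero,m]\cup[x_1,\one]$, which we identify with $(D\times\{0\})\cup(K\times\{1\})$. In it, meets are componentwise and each cover changes exactly one of the four coordinates. Choose $y$ in this sublattice with $b\leq y\lessdot t$. Since $a\vee b=c\vee b=t$, neither $a$ nor $c$ is below $y$. So both exceed $y$ in the coordinate where $y$ and $t$ differ. The same is then true of $a\wedge c$, which contradicts $a\wedge c\leq b\leq y$.

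By symmetry, both $\{1\}$ and $\{2\}$ must therefore occur as second components in $S$. Define $\pi(w,T)=(\varepsilon,T)$, where $\varepsilon=0$ if the middle letter of $w$ is $0$, and $\varepsilon=1$ otherwise. The image of $\pi$ is isomorphic to $M_3$, and $\pi$ preserves meets. The preimages of the proper principal ideals are the principal ideals generated by $(202,\varnothing)$, $(222,\varnothing)$, $(202,\{1\})$ and $(202,\{2\})$. So $\pi$ also preserves joins. As $M_3$ is modular, $\pi(p)=\pi(a)$ and $\pi(q)=\pi(c)$, and so $\pi(S)$ is generated by $\pi(p)$ and $\pi(q)$. By symmetry, we may thus assume that $p,a$ have second component $\{1\}$ and that $q,c$ have second component $\{2\}$.

For $u\in E$, let $s(u)\subseteq\{1,3\}$ be the set of outer positions where the word of $u$ is nonzero. If $u$ and $v$ have second components $\{1\}$ and $\{2\}$, then the word of $u\vee v$ is $010$, $210$, $012$ or $222$, according as $s(u)\cup s(v)$ is $\varnothing$, $\{1\}$, $\{3\}$ or $\{1,3\}$. From $a\vee q=p\vee c>p\vee q$ we get
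\[
s(a)\cup s(q)=s(p)\cup s(c)\supsetneq s(p)\cup s(q).
\]
A position in the difference belongs to $s(a)\cap s(c)=s(o)\subseteq s(p)$, which is absurd.

\smallskip
\emph{The lattice $E$ is not EL-shellable.}
Suppose that $E$ has an EL-labeling. The increasing chain of an interval is then a longest chain. Indeed, in any other maximal chain we can replace a non-increasing segment $u\lessdot v\lessdot w$ by the increasing chain of $[u,w]$. This does not shorten the chain and makes it lexicographically earlier, so repeating the operation leads to the increasing chain. Since $\ell(K)=5$, neither $[x_1,\one]$ nor $[x_2,\one]$ has an increasing maximal chain of length $4$.

We denote the elements of $[x_1,\one]$ other than $x_1$ by their words. The increasing chain of the pentagon $[002,222]$ is $002\lessdot012\lessdot022\lessdot222$. Hence $x_1\lessdot002\lessdot012$ is not increasing. So the only other maximal chain of $[x_1,012]$, namely $x_1\lessdot010\lessdot012$, is increasing. By symmetry, $x_2\lessdot010\lessdot210$ is increasing. Finally, $x_1\lessdot010\lessdot020$ is increasing, since it is the only maximal chain of $[x_1,020]$.

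The increasing chain of $[010,222]$ has length $3$, and its second element is $012$, $210$ or $020$. In each case, putting $x_1$ or $x_2$ in front of it gives an increasing maximal chain of length $4$ in $[x_1,\one]$ or $[x_2,\one]$. This is a contradiction.
\end{proof}

\begin{remark}
The last part of the proof applies unchanged if increasing is taken to mean weakly increasing, or if the labels come from a poset, as in \cite{Li}.
\end{remark}

\section*{Disclosure of automated assistance}

This paper was written by an AI model. No proof in it relies on a computer calculation.

\end{document}
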